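\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{Question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Integral limits of calibrated cycles over gradient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that special Lagrangians in semiflat SYZ fibrations (resp. associatives in Donaldson's collapsing K3 fibrations, with real analytic or generic positive section) subconverge under a linear mass bound to an integral current fibred over a locally finite balanced gradient graph. The fibres are flat subtori (resp. holomorphic curves), and we find their law of motion. For a positive section which is merely smooth, the limit need not be a graph. This strengthens the compactness theorem of Yang Li and addresses the two questions left open in his paper.
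\end{abstract}

\section{Introduction and background}

When the fibres of a calibrated fibration collapse, one can try to build calibrated submanifolds by placing a cycle in each fibre over a \emph{gradient graph} in the base. This was proposed for associatives by Donaldson and Scaduto \cite{DS}, and carried out for certain special Lagrangians in \cite{CL,CLL}. We are concerned with the converse.

\begin{Question}
Does every adiabatic limit with linear mass bound consist of a gradient graph together with a family of calibrated cycles in the fibres above it?
\end{Question}

Li \cite{Li} obtained a limit on the base, which remembers the homology classes of the fibre cycles. He asked whether this limit is always a graph, and whether the limit in the total space is an integral current \cite[Questions 2, 3]{Li}. We work in his two settings.

\subsection{Semi-flat SYZ fibrations}

Let $B\subset\R^n$, $n\geq2$, be a contractible domain with a Hessian metric $g_{ij}$. Give $X=B\times T^n$ the metric $\sum g_{ij}(dx_idx_j+\epsilon^2dy_idy_j)$ and the form $\Omega_\epsilon=\bigwedge(\epsilon\,dy_i-\sqrt{-1}\,dx_i)$. After multiplying the metric by $\det(g_{ij})^{-1/n}$, the form $\phi_\epsilon=\mathrm{Re}(\sqrt{-1}\,\Omega_\epsilon)$ calibrates the special Lagrangians of phase $-\pi/2$. We absorb this factor into the base and fibre metrics, which does not change gradient flowlines. Put $F=T^n$ and $k=n-1$, and let $\uo$ be the coefficient of $\epsilon^k$ in $\phi_\epsilon$. It defines a linear map $H:B\to H^k(F,\R)$ with $\nabla_vH=[\iota_v\uo|_F]$.

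\subsection{Collapsing K3 fibrations}

Let $F$ be the K3 manifold, $k=2$, and $X=B\times F$ with $B\subset\R^3$ a contractible domain. Let $H:B\to H^2(F,\R)$ be a \emph{positive section}: the intersection form pulls back to a Riemannian metric $g$, and no tangent space of $H(B)$ is orthogonal to a $(-2)$-class. The derivatives of $H$ determine hyperk\"ahler structures on the fibres. Following \cite{Don,Li}, choose a horizontal distribution for which
\[
\uo=\sum v^a\wedge\omega_{v_a}+f\vol_g
\]
is closed for some function $f$. Here $v_a$ is a $g$-orthonormal frame with coframe $v^a$, and $\omega_{v_a}$ is the hyperk\"ahler triple in the classes $\nabla_{v_a}H$. The associatives are calibrated by the closed $G_2$-structure $\phi_\epsilon=\epsilon^2\uo-\vol_g$. The adiabatic form of the torsion free condition is that $H$ be \emph{maximal}, meaning that $H(B)$ has zero mean curvature.

\subsection{Gradient cycles}

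In both cases write $\pi:X\to B$ for the projection, $G_\epsilon=g\oplus\epsilon^2g_F$, $\Lambda=H_k(F,\Z)$, and $h_\delta=H\cdot\delta$ for $\delta\in\Lambda$. The form $\omega_v=\iota_v\uo|_F$ is closed, and is a calibration of the fibre when $|v|=1$. We extend it to $X$ by the horizontal distribution.

A \emph{gradient cycle} is a closed $\Lambda$-valued rectifiable $1$-current $T$ on $B$ whose weight $\delta$ is a.e. represented by an $\omega_\xi$-calibrated cycle, $\xi$ being the oriented unit tangent. In particular $\xi$ points along $\nabla h_\delta$. The weights are locally bounded \cite[Cor.~4.3, Prop.~4.5]{Li}. If the support $\Gamma$ is a locally finite embedded graph, we call $T$ a \emph{balanced gradient graph}: the edges are flowlines of $\nabla h_\delta$, and the outgoing weights at a vertex sum to zero.

Let $L_i$ be calibrated integral cycles with parameters $\epsilon=\epsilon_i\to0$, and put $\mu_i=\epsilon^{-k}\norm{L_i}_{G_\epsilon}$. The \emph{linear mass bound} says that $\pi_*\mu_i$ is uniformly bounded on compact sets.

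\begin{thm}[{\cite[Thm.~1.7, Remark 8]{Li}}]\label{thm:Li}
Under the linear mass bound, there are a subsequence and a gradient cycle $T$ with the following properties. The measures $\pi_*\mu_i$ converge to $|\nabla h_\delta|\,\mathcal H^1\lfloor\Gamma$. The sets $\pi(\spt L_i)$ converge locally to $\Gamma$ in the Hausdorff sense. Finally $L_i(\alpha)\to\langle T,[\alpha]\rangle$ for test forms $\alpha=\sum dx_a\wedge\alpha_a$ with $\alpha_a$ fibrewise closed. This remains true for closed $G_2$-structures within $O(1/|\log\epsilon|)$ of $\phi_\epsilon$ in $C^0$.
\end{thm}

Li also proved that $T$ is a graph in the special Lagrangian case. In the associative case he proved this near a point $p$, assuming that classes of bounded area which are holomorphic for the same complex structure on $\pi^{-1}(p)$ are proportional \cite[Thms.~1.8, 1.9]{Li}. This assumption can fail even for generic $H$, along curves in $B$. Earlier finiteness theorems of this kind are due to Allard and Almgren \cite{AA} for stationary varifolds with discrete densities, and to Yu \cite{Yu} for tropical curves.

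\subsection{Main results}

\begin{Def}\label{def:type}
For $\delta,\delta'\in\Lambda$, consider $dh_\delta\wedge dh_{\delta'}$ along the nonconstant flowlines of $\nabla h_\delta$. We say $H$ has \emph{finite type} if this function vanishes, along the flowline, near every point where it vanishes to infinite order. We say $H$ is \emph{nondegenerate} if it never vanishes to infinite order for linearly independent $\delta,\delta'$. We say $H$ is \emph{analytic} if its image is a real analytic immersed submanifold.
\end{Def}

Analytic sections and nondegenerate sections have finite type. In the special Lagrangian case $H$ is always nondegenerate. Maximal sections are analytic, by elliptic regularity \cite{Morrey}.

\begin{rmk}
A generic smooth positive section is nondegenerate. For independent $\delta,\delta'$, the jets of $h_\delta$ and $h_{\delta'}$ can be varied independently. Where $dh_\delta\neq0$, the vanishing of $dh_\delta\wedge dh_{\delta'}$ imposes two conditions on the $1$-jet. The vanishing of its derivative along $\nabla h_\delta$ imposes two further conditions on the Hessian of $h_{\delta'}$. As $\dim B=3$, Thom transversality excludes this for a residual set of $H$.
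\end{rmk}

\begin{thm}\label{mainthm}
Let $L_i$ be special Lagrangian (resp. associative) cycles with the linear mass bound. In the associative case, assume $H$ is analytic or nondegenerate. After passing to a subsequence, the following hold.
\begin{enumerate}
\item The limit $T$ is a balanced gradient graph.
\item There is a locally finite set $Z\subset\Gamma$, containing the vertices, such that over $B\setminus Z$ the $L_i$ have locally bounded mass in the fixed metric $G_1$, and converge as currents. The limit $L_\infty$ is a locally integral current on all of $X$. On test forms $\sum dx_a\wedge\alpha_a$, the convergence holds on all of $X$.
\item Let $\gamma$ be a component of $\Gamma\setminus Z$, with weight $\delta$ and unit tangent $v$. Over $\gamma$, the current $L_\infty$ is a.e. transverse to the fibres. Its slices $\Sigma_x$ form a flat continuous family, parametrised by $\bar\gamma$, of $\omega_v$-calibrated integral cycles in the class $\delta$. Thus they are sums of parallel flat subtori (resp. holomorphic curves). The boundary of $L_\infty$ is the signed sum of the cycles at the endpoints.
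\item Over a compact subset of $B\setminus Z$, the set $\pi(\spt L_i)$ lies within distance $O(\epsilon_i)$ of a bounded number of gradient flowlines, which may depend on $i$.
\item In the special Lagrangian case one can take $Z$ to be the set of vertices, and over each edge $L_\infty=\gamma\times\Sigma$ for a constant $\Sigma$.

In the associative case, let $W_x$ be smooth vector fields on the fibres, depending continuously on $x\in\gamma$ and with compact support in $x$. If $d\iota_W\omega_{v'}$ vanishes on $\Sigma_x$ for all $x$ and all $v'\perp v$, then
\begin{equation}\label{eqn:transport}
L_\infty(\iota_W\vol_F)=0 .
\end{equation}
\end{enumerate}
Items 1--4 also hold for associatives of closed $G_2$-structures within $O(\epsilon)$ of $\phi_\epsilon$ in $C^0(G_\epsilon)$.
\end{thm}

\begin{rmk}
On a smooth curve, the condition on $W$ says that its normal part is holomorphic. So where $\Sigma_x$ is a $C^1$ family of smooth curves, (\ref{eqn:transport}) says that its normal velocity, relative to the horizontal distribution, is $L^2$-orthogonal to the holomorphic normal fields. This is parallel transport in the moduli space of curves.
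\end{rmk}

Item 1 is a special case of the first of the next two results. The second shows that some hypothesis on $H$ is necessary.

\begin{thm}\label{thm:regularity}
If $H$ has finite type, every gradient cycle is a balanced gradient graph.
\end{thm}

\begin{thm}\label{thm:example}
There are a smooth positive section, a form $\uo$ as above, and a smooth embedded $L\subset X$ which is associative for all small $\epsilon$ and has the linear mass bound, such that the support of the limit $T$ contains infinitely many disjoint loops in a compact set.
\end{thm}

We do not bound the $G_1$-mass of $L_i$ near the fibres over $Z$, and, like \cite{Li}, we do not allow singular fibres.

\textbf{Organization}. Section \ref{sect:regularity} proves Theorems \ref{thm:regularity} and \ref{thm:example}. Section \ref{sect:excess} estimates how far $L_i$ is from a product along an edge. Section \ref{sect:limit} combines the two in an induction on scales, proves Theorem \ref{mainthm}, and lists the remaining questions.

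\section{Regularity of gradient cycles}\label{sect:regularity}

\subsection{Webs}

We regard a gradient cycle as a system of particles which may split and merge. The same description will apply to certain blow-up limits of the $L_i$.

Let $I$ be a bounded open interval, $Y\subset\R^k$ an open set, and $A\subset\Lambda$ a finite set. Let $M(t,u):\Lambda\to\R$ and $P(t,u):\Lambda\to\R^k$ be linear maps, smooth on $\bar I\times Y$. Assume that $M>0$ on $A$, and that some constant linear functional $M_0$ satisfies $M_0\geq1$ on $A$. Put $V_\delta=P(\delta)/M(\delta)$. The system has \emph{finite type} if, for $\delta,\delta'$ sums of elements of $A$, the function $V_{\delta'}-V_\delta$ on any integral curve of $\dot u=V_\delta$ vanishes near its zeros of infinite order.

\begin{Def}
A \emph{web} is a family of finite sums $\nu_t=\sum_j\delta_j[u_j]$, defined for a.e. $t\in I$, with $\delta_j\in A$ and the $u_j$ distinct points of a fixed compact subset of $Y$, such that for smooth $\varphi$
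\begin{equation}\label{eqn:web}
\frac{d}{dt}\sum_j\varphi(t,u_j)\delta_j=\sum_j(\partial_t\varphi+V_{\delta_j}\cdot\nabla\varphi)(t,u_j)\,\delta_j
\end{equation}
in the sense of distributions.
\end{Def}

The total weight is constant, so the number of atoms is bounded. Hence $\nu_t$ extends weakly continuously to $\bar I$, with weights in a finite set of sums of elements of $A$. The positive measures $M_0(\nu_t)$ have atoms of mass at least one, so their supports vary continuously. Approximating $\varphi=|u|$, we see that $N=\sum M_0(\delta_j)|u_j|$ satisfies
\begin{equation}\label{eqn:gronwall}
|N'|\leq C(b(t)+N)\quad\text{if all }|V_{\delta_j}|\leq b(t)+C|u_j|.
\end{equation}

The next proof uses conservation of flux through a hypersurface, as does \cite[Lemma 4.8]{Li}. Here the hypersurfaces are adapted to the order of contact of the flowlines.

\begin{prop}[Finiteness]\label{prop:web}
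For a web of finite type, there is a finite subdivision of $\bar I$ such that on each open subinterval $\nu$ is a finite sum of disjoint integral curves with constant weights.
\end{prop}

\begin{proof}
By compactness and time reversal, it suffices to treat an interval $(0,t_1)$ with $t_1$ as small as we like. By continuity of the supports we may assume $\nu_0=\delta[0]$. We use induction on $M_0(\delta)$.

Straighten the flow of $V_\delta$, so that $P(\delta)=0$. Let $A'\subset A$ consist of the weights which occur for a set of times of positive measure in every $(0,t_1)$. We may assume no others occur. Let $m$ be the least order of vanishing at $t=0$ of $P(t,0)(\delta')$, over $\delta'\in A'$. If $m=\infty$, then finite type and (\ref{eqn:gronwall}) give $\nu_t=\delta[0]$ for small $t$.

Otherwise (\ref{eqn:gronwall}) gives $|u|\leq Ct^{m+1}$ on the web. With $M_1=M(0,0)$ and $P_1=\partial_t^mP(0,0)/m!$, we then have on the web
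\[
V_{\delta'}=t^m\Big(\frac{P_1(\delta')}{M_1(\delta')}+O(t)\Big).
\]
Choose $\delta_*\in A'$ and a linear function $l$ on $\R^k$ such that $\kappa_0=l\circ P_1$ is nonzero on $\delta_*$. Note that $\kappa_0(\delta)=0$. For small $c>0$, the functional $\kappa_1=\kappa_0-cM_1$ has no zeros on $A'$, and has the sign of $\kappa_0$ wherever $\kappa_0\neq0$. Put
\[
\varphi=l(u)-\frac{c\,t^{m+1}}{m+1}.
\]
Its derivative along an atom of weight $\delta'$ is $\dot\varphi=t^m(\kappa_1(\delta')/M_1(\delta')+O(t))$. So for small $t>0$ we have $\kappa_1(\delta')\dot\varphi>0$ and $\kappa_0(\delta')\dot\varphi\geq0$, the latter strictly if $\delta'=\delta_*$.

For $\kappa\in\{\kappa_0,\kappa_1\}$, let $\Phi^\kappa_r(t)=\sum_{\varphi(t,u_j)>r}\kappa(\delta_j)$. Applying (\ref{eqn:web}) to functions of $\varphi$ gives, for $0\leq a<b$,
\begin{equation}\label{eqn:flux}
\varphi_*\Big(\sum_j\kappa(\delta_j)\dot\varphi\,dt\Big|_{(a,b)}\Big)=\big(\Phi^\kappa_r(b)-\Phi^\kappa_r(a)\big)\,dr .
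\end{equation}
The left side is a positive measure and $\Phi^\kappa_r$ is right continuous in $r$. Hence $\Phi^{\kappa_1}_0$ is nondecreasing in $t$. It takes finitely many values, so we may assume it is constant on $(0,t_1)$.

The measure (\ref{eqn:flux}) has no atoms, so $\nu_t$ misses $\{\varphi=0\}$ for a.e. $t$. If $0<a<b<t_1$ are two such times, the density in (\ref{eqn:flux}) for $\kappa_1$ vanishes for $r$ near zero. Thus the web misses a neighbourhood of $\{\varphi=0\}$ between these times. It therefore splits on $(0,t_1)$ into webs $\nu^\pm$ lying in $\{\pm\varphi>0\}$.

Suppose one of them is zero. Fix $b\in(0,t_1)$. For small $|r|$, the number $\Phi_r^{\kappa_0}(b)$ is either an empty sum or $\kappa_0(\delta)$, so it vanishes. So does $\Phi_r^{\kappa_0}(0)$. By (\ref{eqn:flux}), $\delta_*$ does not occur where $|\varphi|$ is small. This is impossible, since it occurs at arbitrarily small times. Both $\nu^\pm$ are thus nonzero, each has $M_0$-mass at most $M_0(\delta)-1$, and the induction applies.
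\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
Near $p\in\Gamma$ only finitely many weights occur. On a small enough neighbourhood they all satisfy $\nabla h_\delta(p)\neq0$, since $|\nabla h_\delta|$ is bounded below at the points where $\delta$ occurs. Choose coordinates $(t,u)$ centred at $p$ with $dt(\nabla h_\delta(p))\neq0$ for all these weights, and orient $T$ so that these numbers are positive. Put
\begin{equation}\label{eqn:MP}
M(\delta)=dt(\nabla h_\delta),\qquad P(\delta)=du(\nabla h_\delta),
\end{equation}
and let $M_0$ be a large multiple of $M(p)$. By the coarea formula and $\partial T=0$, the slices $\nu_t$ of $T$ satisfy (\ref{eqn:web}) for compactly supported $\varphi$. So $M_0(\nu_t)$ extends to a weakly continuous family of positive Radon measures, all of which are sums of atoms of mass at least one. In particular $\spt\nu_0$ is discrete, and the lateral boundary of a suitable small cylinder around $p$ misses $\Gamma$. In this cylinder $\nu$ is a web of finite type, and Proposition \ref{prop:web} applies.
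\end{proof}

\subsection{A smooth counterexample}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take a hyperk\"ahler K3 surface $(\omega_1,\omega_2,\omega_3)$ with two disjoint smooth rational $I_1$-holomorphic curves $C_1,C_2$, for instance a Kummer surface. Their classes $\delta_1,\delta_2$ span a negative definite plane, so their anti-self-dual parts are independent. Choose an anti-self-dual class $\eta$ with $\eta\cdot\delta_1=0$ and $\eta\cdot\delta_2=1$.

Take disjoint closed intervals $J_l$ converging to $0$. Let $b$ be smooth and small, zero outside the $J_l$, and on each $J_l$ a nonzero bump function which is odd about the midpoint. On the unit ball put
\[
H=\sum x_a[\omega_a]+\varphi\,\eta,\qquad\varphi=x_2\,b(x_1).
\]
Then $g=|dx|^2+(\eta\cdot\eta)\,d\varphi^2$, $h_{\delta_1}=a_1x_1$ and $h_{\delta_2}=a_2x_1+\varphi$, with $a_j>0$. The $x_1$-axis $\gamma_1$ is a flowline of $\nabla h_{\delta_1}$. The field $\nabla h_{\delta_2}$ is tangent to it exactly where $b=0$. Over $J_l$, reflection of $x_1$ in the midpoint preserves $g$ and reverses $dh_{\delta_2}$. So the flowline which enters over $J_l$ along the axis leaves the axis, and returns to it by symmetry. These arcs and the rest of the axis form a flowline $\gamma_2$ of $\nabla h_{\delta_2}$. The set $\gamma_1\cup\gamma_2$ contains a loop over each $J_l$.

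For small $b$, the curves $C_j$ deform to disjoint smooth curves in all fibres, holomorphic in the directions $\nabla h_{\delta_j}$ (see \cite[\S4]{DS}). Trivialise $X$ so that they do not depend on $x$. Writing the fibre forms as fixed representatives of their classes plus exact forms, we obtain a closed $3$-form $\uo$ which vanishes on fibres and has $\iota_v\uo|_F=\omega_v$.

Let $\zeta_{ab}$ be the vertical vector dual to $\uo(v_a,v_b,\cdot)|_F$. The lifts $v_a+W_a$ give $\uo$ the required shape exactly when $\zeta_{ab}=I_bW_a-I_aW_b$. This system has a unique solution, given by
\[
2W_1=\zeta_{23}+I_3\zeta_{31}-I_2\zeta_{12}
\]
and its cyclic permutations. Near $B\times C_j$, take $v_1$ along $\nabla h_{\delta_j}$. Adding $d(f_jv^2\wedge v^3)$ to $\uo$ changes $W_1$ by half the fibre gradient of $f_j$. Choose $f_j$ supported near $B\times C_j$, with normal derivative such that $W_1$ becomes tangent to $C_j$.

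Now each tangent space of $L=(\gamma_1\times C_1)\sqcup(\gamma_2\times C_2)$ is the sum of the horizontal line through $v_1$ and an $I_1$-complex line. On a slightly smaller ball, $L$ is therefore associative for every small $\epsilon$. Its mass is $O(\epsilon^2)$, and $T=\delta_1\otimes[\gamma_1]+\delta_2\otimes[\gamma_2]$.
\end{proof}

\section{Excess estimate}\label{sect:excess}

We now assume the hypotheses of Theorem \ref{mainthm}, allowing the $O(\epsilon)$ perturbation. By Theorems \ref{thm:Li} and \ref{thm:regularity}, the limit is a graph. We work over a compact subset of $B$, pass to subsequences freely, and often omit $i$. Constants $c,C$ depend only on the ambient data and the mass bound. Constants $c',C'$ may also depend on the sequence and on a compact subinterval under consideration.

\subsection{Branches}

Let $\gamma$ be an open arc in an edge of $\Gamma$. A \emph{branch} over $\gamma$ is a sequence of restrictions of our cycles to open sets, again written $L_i$, with the following properties. The sets $\pi(\spt L_i)$ accumulate only on $\bar\gamma$, and the sets $\pi(\spt\partial L_i)$ only at its endpoints. The transverse slices represent a fixed class $\delta\neq0$, and $\bar\gamma$ is a flowline of $\nabla h_\delta$. Statements about a branch refer to compact subarcs and large $i$. By Theorem \ref{thm:Li}, the part of the original sequence near $\gamma$ is a branch.

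Given a branch, use coordinates $t=h_\delta$ and $u\in\R^k$, with $u$ constant on the flowlines of $\nabla h_\delta$ and $\gamma=I\times\{0\}$. Take them analytic if $H$ is. Put $v=\nabla t/|\nabla t|$, so that $\partial_t=v/|\nabla t|$ and $\partial_{u_a}\perp v$. The function
\[
w_{\delta'}=\partial_uh_{\delta'}
\]
measures the failure of $\nabla h_{\delta'}$ to be parallel to $v$.

We cut the edges in advance into arcs whose length is below a fixed small constant. On each, fix a closed form $\theta_0$ on $F$ which is within $1/8$ of all the $\omega_v$, in all the fibre metrics near the arc.

Let $\tau$ be the $G_\epsilon$-unit tangent $(k+1)$-vector of $L$. Define the \emph{excess} by
\[
e=1-\epsilon^k(v^\flat\wedge\omega_v)(\tau)\geq0,\qquad E(J)=\int_{\{t\in J\}}e\,d\mu .
\]
Theorem \ref{thm:Li} gives $E(J)\to0$ for compact $J\subset I$.

Masses and norms on a slice $S=L_t$ are taken in the metric $\hat G=\epsilon^{-2}G_\epsilon$, in which the fibres have unit size. Let $\xi$ be the unit tangent $k$-vector of $S$, and put
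\[
\se(t)=\int e\,d\norm{S},\qquad\ell(t)=\int|\nabla^Su|\,d\norm{S}.
\]

\begin{lem}\label{lem:pointwise}
The gradient $|\nabla^Lu|_{G_\epsilon}$, the purely vertical part of $\tau$, and $\omega_{v'}(\xi)$ for unit $v'\perp v$, are all $O(\sqrt e)$. Moreover $\theta_0(\xi)\geq\frac12-2e$, $\phi_\epsilon(\tau)\geq1-C\epsilon^2$, and
\begin{equation}\label{eqn:symmetric}
\epsilon^k(du_a\wedge\omega_{\nabla t}-dt\wedge\omega_{\nabla u_a})(\tau)=O(e+\epsilon).
\end{equation}
\end{lem}

\begin{proof}
The assertions before the bound on $\phi_\epsilon(\tau)$ are trivial if $e\geq1$. Otherwise let $\xi_0$ be the unit vector along $\nabla^Lt$. Then $1-e=\langle v,\xi_0\rangle\,\omega_v(\xi)$, so both factors are at least $1-e$. Hence $\xi_0$ is within $O(\sqrt e)$ of $v$, and $\xi$ is within $O(\sqrt e)$ of being vertical. Also $\omega_v(\xi)^2+\omega_{v'}(\xi)^2\leq1$, since every unit combination of these two forms is a calibration. These assertions follow.

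Up to $O(\epsilon^2)$, the form $\phi_\epsilon$ equals a $G_\epsilon$-calibration
\[
\phi^0=\epsilon^k\sum v^a\wedge\omega_{v_a}+(\text{terms with at least three base factors}).
\]
The plane $\tau$ is within $O(\epsilon)$ of a maximum point of $\phi^0$ on the Grassmannian. This gives the bound on $\phi_\epsilon(\tau)$. It also shows that the derivative of $\phi^0(\tau)$ under a horizontal rotation is $O(\epsilon)$. Terms with three base factors contain two factors $du$, and so are $O(e)$ on $\tau$. This gives (\ref{eqn:symmetric}).
\end{proof}

In particular $\epsilon^k(dt\wedge\theta_0)(\tau)\geq c-Ce$, and
\begin{equation}\label{eqn:basic}
\begin{gathered}
\int_J\se\,dt\leq CE(J),\qquad\mu(\{t\in J\})\leq C(\theta_0\cdot\delta)|J|+CE(J),\\
\M(S)\leq2\,\theta_0\cdot\delta+4\se,\qquad\ell\leq C\epsilon\sqrt{\se\,\M(S)}.
\end{gathered}
\end{equation}
A nonzero integral class has mass bounded below, so $\theta_0\cdot\delta\geq c$.

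\subsection{Cutting the slices}

Put $q=1+\frac1{k+1}$. We use the Federer--Fleming isoperimetric inequality \cite{Fed} over a convex coordinate domain, in the metric $\hat G$: for $j=k,k+1$, an integral $(j-1)$-cycle of small mass $m$ bounds an integral current of mass at most $Cm^{j/(j-1)}$. For $j=1$ such a cycle is zero. The constants do not depend on $\epsilon$.

Let $A\subset\Lambda$ be the finite set of classes with a representative of mass at most a large constant. The following level set argument is in the spirit of the Jacobian estimates of \cite{JS}.

\begin{lem}[Cutting]\label{lem:cut}
Let $S$ be a slice with $\se\leq1$, and $f(u)$ a Lipschitz function. Put $S^r=S\lfloor\{f>r\}$ for $r>0$, $S^r=-S\lfloor\{f<r\}$ for $r<0$, and $\ell_r=\M(\partial S^r)$. There are classes $\delta^r\in A$, zero whenever $\M(S^r)$ is at most a constant $c_0>0$, such that for closed $k$-forms $\theta$ of bounded norm
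\[
S(f\theta)=\int S^r(\theta)\,dr,\qquad\int\ell_r\,dr\leq\mathrm{Lip}(f)\,\ell,\qquad|S^r(\theta)-\theta\cdot\delta^r|\leq C\min(1,\ell_r)^q .
\]
In particular, if $\theta$ is exact and $\int|\theta(\xi)|\,d\norm S\leq\kappa$, then
\begin{equation}\label{eqn:exact}
|S(f\theta)|\leq C\,\mathrm{Lip}(f)\,\kappa^{1-1/q}\,\ell .
\end{equation}
\end{lem}

\begin{proof}
The first two formulas are Fubini's theorem and the coarea formula. If $\ell_r$ is below a small constant, fill $\partial S^r$ by the isoperimetric inequality, and let $\delta^r$ be the class of the resulting cycle. It vanishes if $S^r$ has small mass. Otherwise put $\delta^r=0$ and use $\M(S)\leq C$. For (\ref{eqn:exact}), use $\min(\kappa,C\ell_r^q)\leq C\kappa^{1-1/q}\ell_r$.
\end{proof}

\begin{lem}[Noncollapsing]\label{lem:box}
Let $Q=\{|t-t_0|<r,\ |u-u_0|<\rho\}$ be a small box centred at a point of $\pi(\spt L)$, over a compact interval $J\subset I$, with $r,\rho\geq C\epsilon$. Then
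\[
\mu(Q)\geq c\min\big(r,\rho^2/E(J)\big).
\]
\end{lem}

\begin{proof}
Let $\varrho=\max(|t-t_0|,r|u-u_0|/\rho)$. Let $f(s)>0$ be the $\hat G$-mass of $L\lfloor\{\varrho<s\}$, and $m(s)$ that of its boundary. The calibration is exact over $Q$, since it vanishes on the fibres (resp. since $H^3(F)=0$). So when $m(s)$ is below a small constant, comparison with a filling gives $f\leq Cm^{1+1/k}\leq C$.

The coarea formula gives $m\leq C\epsilon(1+r/\rho)f'$. Integrating $(f^{1/(k+1)})'$, we see that these values of $s$ have measure at most $C\epsilon(1+r/\rho)\leq r/2$. Therefore
\[
cr\leq\int_0^rm\,ds=\int_Q|\nabla^L\varrho|_{G_\epsilon}\,d\mu\leq C\mu(Q)+C\frac r\rho\sqrt{\mu(Q)E(J)}.\qedhere
\]
\end{proof}

\subsection{The estimate}

Let $I_0$ be the closed middle third of $I$, and let $\bar u_i$ be the $u$-coordinate of a point of $\spt L_i$ over $I_0$. Write $d_i(J)$ for the supremum of $|u-\bar u_i|$ on the support over $J$. Given $\mathcal E\subset A$, call the classes in $A\setminus\mathcal E$ \emph{active}, and put
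\begin{equation}\label{eqn:lambda}
\lambda_i=\epsilon_i+d_i(I_0)+\max_{\delta'\text{ active}}\norm{w_{\delta'}(\cdot,\bar u_i)}_{C^1(\bar I)}.
\end{equation}

\begin{Def}\label{def:separated}
The set $\mathcal E$ is \emph{separated} if $\lambda_i\to0$, and for each $\delta'\in\mathcal E$ there are numbers $0<\eta_i\leq1$ such that:
\begin{enumerate}
\item $\lambda_i+d_i(J)=o(\eta_i)$ for every compact $J\subset I$;
\item $\eta_i^{-1}w_{\delta'}(\cdot,\bar u_i)$ converges in $C^1(\bar I)$ to a smooth function with no zeros in $I$, and with at most zeros of finite order at the endpoints.
\end{enumerate}
\end{Def}

Write $\varrho(t)=\mathrm{dist}(t,\partial I)$ and $I_s=\{\varrho>s\}$. For $\delta'\in\mathcal E$, on any compact subinterval and for large $i$, we have at $u=\bar u_i$
\begin{equation}\label{eqn:harnack}
|w_{\delta'}|\geq c'\eta_i,\qquad|\partial_tw_{\delta'}|\leq C_1\min(1,|w_{\delta'}|/\varrho).
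\end{equation}
Constants called $C_1$ may depend on the sequence, but not on the subinterval.

\begin{prop}[Excess estimate]\label{prop:excess}
If $\mathcal E$ is separated, then for $0<s<|I|/3$,
\[
\limsup_{i\to\infty}\lambda_i^{-2}E(I_s)\leq C_1s^{1-2/q},\qquad d_i(I_s)\leq C'\lambda_i .
\]
\end{prop}

As in the adiabatic limit for instantons \cite{DoS}, the starting point is an energy identity.

\begin{proof}
Translate so that $\bar u_i=0$. Fix $s_0$, work over $I_{s_0/4}$, and put $d=d_i(I_{s_0/4})$ and $\varsigma=d+\lambda\to0$. Write $E(s)=E(I_s)$. We shall twice use the following fact.

$(*)$ If $E\leq a+b\sqrt{|E'|}$ on at least half of $[s/2,s]$, then $E(s)\leq2a+Cb^2/s$.

\noindent Indeed, if $E(s)>2a$, then $(1/E)'\geq1/(4b^2)$ on that subset.

\emph{Step 1: energy identity.} Let $\theta_t$ be the form $\omega_{\partial_t}$ on the fibre over $(t,0)$, regarded as a closed form on $F$. The homotopy formula for the contraction $u\to0$ gives $\uo=dt\wedge\theta_t+d\beta$.

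The remainder $\epsilon^{-k}\phi_\epsilon-\uo$ can be written as $\sum df_a\wedge\theta'_a$. Here the $f_a$ are fixed smooth functions on the base, and the $\theta'_a$ are exact, bounded in $\hat G$, and have at least two base factors. In the special Lagrangian case take $f_a=x_a$. In the associative case write $-\vol_g=df_1\wedge dx_2\wedge dx_3$. Put
\[
\Psi(t)=L_t\Big(\beta+\sum f_a\theta'_a\Big),\qquad\Xi(t)=L_t(\omega_{\partial_t}-\theta_t).
\]
Since $v^\flat\wedge\omega_v=dt\wedge\omega_{\partial_t}$ and $\phi_\epsilon(\tau)\geq1-C\epsilon^2$, Stokes' formula gives, for a.e. $s$,
\begin{equation}\label{eqn:energy}
E(s)\leq C\epsilon^2+\sum_{t\in\partial I_s}|\Psi(t)|+\int_{I_s}|\Xi|\,dt .
\end{equation}

\emph{Step 2: expansion on a slice.} Suppose $\se(t)\leq1$. Let $D\leq d$ be the least number with $\norm S(\{|u|>D\})\leq c_0$. The purely vertical parts of $\beta$ and of $\omega_{\partial_t}-\theta_t$ are fibrewise closed, and vanish at $u=0$. Their linear terms are $\sum u_a\sigma_a$ and $\sum u_a\sigma'_a$, where $\sigma_a$ is $\omega_{\partial_{u_a}}$ at $(t,0)$, and
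\[
(\sigma_a\cdot\delta')_a=w_{\delta'}(t,0),\qquad(\sigma'_a\cdot\delta')_a=\partial_tw_{\delta'}(t,0).
\]
By Hodge theory on $F$, each quadratic remainder has the form $\sum b_j(u)\theta_j+d_F\alpha(u)$. Here the $\theta_j$ are fixed closed forms, and $b_j,\alpha$ vanish to second order at $u=0$.

Stokes' formula gives $S(d_F\alpha)=O(d\ell)$. Apply Lemma \ref{lem:cut} to $f=b_j$. Since $\delta^r=0$ for $|r|>CD^2$, we get $S(b_j\theta_j)=O(D^2+d\ell)$. The terms containing $du$ contribute $O(d\ell)$ to $\Psi$, because $\beta=O(|u|)$, and $O(\ell)$ to $\Xi$. Finally $\theta'_a(\xi)=O(e)$, so (\ref{eqn:exact}) applies to $f_a\theta'_a$. Altogether
\begin{equation}\label{eqn:expansion}
\begin{aligned}
\Psi&=\sum S(u_a\sigma_a)+O\big(D^2+(d+\se^{1-1/q})\ell\big),\\
\Xi&=\sum S(u_a\sigma'_a)+O(D^2+\ell).
\end{aligned}
\end{equation}
By Lemma \ref{lem:pointwise}, $\int|\sigma_b(\xi)|\,d\norm S\leq\kappa:=C(\sqrt\se+\varsigma)$ for every $b$. From now on cut with $f=u_a$. Then $\delta^r=0$ for $|r|>D$, and
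\begin{equation}\label{eqn:misalign}
|w_{\delta^r}(t,0)|\leq C\kappa+C\min(1,\ell_r)^q .
\end{equation}

\emph{Step 3: a rough bound.} If $\delta^r$ is active, then $|\sigma'_a\cdot\delta^r|\leq\lambda$. Otherwise (\ref{eqn:harnack}) and (\ref{eqn:misalign}) bound this by $C'(\kappa+\ell_r)$. Thus
\[
|\Psi|+|\Xi|\leq C'\varsigma(\varsigma+\sqrt\se)\qquad\text{when }\se\leq1.
\]
When $\se>1$, (\ref{eqn:basic}) gives directly $|\Xi|\leq C\varsigma\se$. These times have measure $o(1)$, since $E\to0$.

Insert these bounds in (\ref{eqn:energy}) and absorb. Outside a set of $s$ of measure $o(1)$ we get $E\leq C'\varsigma^2+C'\varsigma\sqrt{|E'|}$. By $(*)$, $E(s_0/2)\leq C'\varsigma^2$.

Choose $K_i\to\infty$ so slowly that $K_i\varsigma\to0$, and $K_i\varsigma=o(\eta_i)$ for all classes in $\mathcal E$. Call $t$ \emph{quiet} if $\se(t)\leq K_i^2\varsigma^2$. The other times in $I_{s_0/2}$ have measure $o(1)$, and at those times $|\Xi|\leq o(1)\se$.

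\emph{Step 4: quiet slices.} Now $\kappa\to0$ and $\kappa=o(\eta_i)$. If $\delta^r\in\mathcal E$, then (\ref{eqn:misalign}) improves to $|w_{\delta^r}|\leq C\ell_r^q$, and (\ref{eqn:harnack}) gives $|\partial_tw_{\delta^r}|\leq C_1\varrho^{-1/q}\ell_r$. So, whether or not $\delta^r$ is active,
\[
\begin{aligned}
|S^r(\sigma_a)|&\leq\lambda\mathbf 1_{|r|\leq D}+\min(\kappa,C\ell_r^q),\\
|S^r(\sigma'_a)|&\leq\lambda\mathbf 1_{|r|\leq D}+C_1\varrho^{-1/q}\ell_r .
\end{aligned}
\]
Integrating in $r$ and using (\ref{eqn:expansion}),
\begin{equation}\label{eqn:quiet}
|\Psi|\leq C(\lambda^2+D^2)+o(1)\ell,\qquad|\Xi|\leq C(\lambda^2+D^2)+C_1\varrho^{-1/q}\ell .
\end{equation}

To bound $D$, consider $N(t)=L_t(|u|\theta_0)$. Compare $L_t$ with a slice over $I_0$ having $\se\leq1$. Stokes' formula and Lemma \ref{lem:pointwise} give
\begin{equation}\label{eqn:N}
|N(t)|\leq C\lambda+C\sqrt{|I|E(s)}\qquad(t\in\bar I_s).
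\end{equation}
Cut a quiet slice with $f=|u|$. For $0<r<D$ we have $S^r(\theta_0)\geq c_0/2-2\se\geq c_0/4$. For $r>D$ we have $|S^r(\theta_0)|\leq C\ell_r$. Hence $D\leq C|N|+C\ell$.

\emph{Step 5: conclusion.} Recall that $\ell\leq C\epsilon\sqrt\se$ on quiet slices. If $s\in[s_0/2,s_0]$ and both ends of $I_s$ are quiet, (\ref{eqn:energy}) and (\ref{eqn:quiet}) give
\[
E(s)\leq C\lambda^2+(C|I|+o(1))E(s)+o(\epsilon)\sqrt{|E'(s)|}+C_1\epsilon\int_{I_s}\varrho^{-1/q}\sqrt\se\,dt .
\]
We fix the length of the arcs so that $C|I|\leq1/4$. The last term is at most $E(s)/4+C_1\epsilon^2s^{1-2/q}$. Now $(*)$ gives the first assertion.

For the second, (\ref{eqn:N}) now gives $|N|\leq C'\lambda$. Since $\epsilon^k(dt\wedge\theta_0)(\tau)\geq c-Ce$, it follows that $\int|u|\,d\mu\leq C'\lambda$ over compact subintervals. Suppose a point of the support has $|u|=R\lambda$ with $R$ large. Lemma \ref{lem:box}, with $r$ fixed and $\rho=R\lambda/2$, gives a box of mass at least $c'$ on which $|u|\geq R\lambda/2$. Hence $R\leq C'$.
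\end{proof}

\section{The limiting integral current}\label{sect:limit}

Proposition \ref{prop:excess} bounds the $G_1$-mass only when $\lambda_i=O(\epsilon_i)$. We reduce to this case by repeated blow-ups in the $u$ direction.

\subsection{Transverse blow-up}

We need a known inequality of Bernstein type; compare \cite{FY}.

\begin{lem}\label{lem:bernstein}
Let $w(t,u)$ be real analytic near $\bar I\times\{0\}$. There is a complex neighbourhood $\mathcal U$ of $\bar I$ such that $\sup_{\mathcal U}|w(\cdot,u)|\leq C'\sup_I|w(\cdot,u)|$ for small real $u$.
\end{lem}

\begin{proof}
Take $\mathcal U$ to be a thin closed rectangle. Both suprema are subanalytic in $u$. If the claim fails, curve selection \cite{Hir} gives an analytic arc $u(s)\to0$ along which their ratio is unbounded. But $w(t,u(s))=s^m\tilde w(t,s)$ with $\tilde w(\cdot,0)\not\equiv0$, so the ratio has a finite limit.
\end{proof}

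Suppose $\mathcal E$ is separated, and put $z=(u-\bar u_i)/\lambda_i$. For active $\delta'$, along a subsequence,
\[
\lambda_i^{-1}w_{\delta'}(t,\bar u_i+\lambda_iz)\to w^\infty_{\delta'}(t,z)
\]
in $C^1$, where the limit is affine in $z$ and analytic near $\bar I$. For analytic $H$ this follows from Lemma \ref{lem:bernstein} and Montel's theorem. For nondegenerate $H$, the active classes are multiples of $\delta$, so $w_{\delta'}=0$.

With $M,P$ as in (\ref{eqn:MP}), $P(\delta')$ is an invertible matrix times $w_{\delta'}$. On the lattice generated by the active classes we therefore obtain a system of finite type,
\[
M^\infty=M(t,0),\qquad P^\infty=\lim\lambda_i^{-1}P(t,\bar u_i+\lambda_iz).
\]

\begin{prop}[Blow-up]\label{prop:blowup}
Suppose also that $\lambda_i/\epsilon_i\to\infty$. In the coordinates $(t,z)$, the sets $\pi(\spt L_i)$ subconverge, locally over $I$, to the support of a web for $(M^\infty,P^\infty)$. Its weights are active, and are the classes of the slices of the corresponding pieces of $L_i$.
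\end{prop}

\begin{proof}
By Proposition \ref{prop:excess}, $z$ is locally bounded and $E\leq C'\lambda^2$ locally. Let $\Gamma_\infty$ be the Hausdorff limit of the supports. Apply Lemma \ref{lem:box} with $\rho=\lambda\sqrt r$. Around any point of $\Gamma_\infty$, the box with sides $r$ and $\sqrt r$ has limiting mass at least $c'r$. The whole slab of width $2r$ has limiting mass at most $Cr$, by (\ref{eqn:basic}). So the slices of $\Gamma_\infty$ are finite sets.

Each $(t_0,z_0)\in\Gamma_\infty$ is thus the centre of a small cylinder $O$ whose lateral boundary misses $\Gamma_\infty$, and which contains no other point of that slice. The slices of $L_i\lfloor O$ are cycles. By a diagonal argument their class $\delta_0\in A$ is independent of $i$. It is nonzero, by (\ref{eqn:basic}) applied to $L_i\lfloor O$.

Choose a slice of this piece with $\se\leq C'\lambda^2$. It gives $|w_{\delta_0}|\leq C'\lambda$ at that time, so $\delta_0$ is active. It also gives $\theta_0\cdot\delta_0\geq c$, and $M^\infty(\delta_0)>0$ on $\bar I$, by the choice of $\theta_0$. Assigning the weight $\delta_0$ to $(t_0,z_0)$ defines a weakly continuous family $\nu_t$.

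For smooth $\varphi(t,z)$ and closed $\theta$ on $F$, we have $L_{i,t}(\varphi\theta)\to\theta\cdot\nu_t(\varphi)$ in $L^1_{loc}(dt)$. By Stokes' formula, the increment of $L_{i,t}(\varphi\theta)$ over an interval $J$ is at most
\[
C\mu(\{t\in J\})+C\lambda^{-1}\sqrt{\mu(\{t\in J\})E(J)} .
\]
Since $\lambda^{-2}E$ is a locally bounded measure, $\nu_t(\varphi)$ is locally absolutely continuous.

To find the velocities, let $\theta$ be $\omega_{\nabla t}$ on the fibre of $\gamma$ at time $t_0$, and let $O$ be as above. The increment of $(L_i\lfloor O)_t(z\theta)$ from $t_0$ to $t$ is the integral of $\lambda^{-1}du\wedge\theta$. Replacing $\theta$ by $\omega_{\nabla t}$ costs $O(|t-t_0|^{3/2})$ in the limit. By (\ref{eqn:symmetric}), we may then replace the integrand by $\lambda^{-1}dt\wedge\omega_{\nabla u}$, at the cost of $O(\lambda+\epsilon/\lambda)\to0$. Expanding $\omega_{\nabla u}$ to first order about $\bar u_i$ gives
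\[
\Big[\sum_{z_j\in O}(\theta\cdot\delta_j)\,z_j\Big]_{t_0}^t=\int_{t_0}^t\sum_{z_j\in O}P^\infty(s,z_j)(\delta_j)\,ds+O(|t-t_0|^{3/2}).
\]
Here $\theta\cdot\delta_j=M^\infty(t_0)(\delta_j)$. So the centre of mass of the atoms in $O$ has velocity $V_{\delta_0}(t_0,z_0)$ at $t_0$.

All but countably many $t_0$ are limits of other times at which $\nu_t$ has the same number of atoms. At those times each cylinder contains exactly one atom, which is the centre of mass. Taking difference quotients along them proves (\ref{eqn:web}) at a.e. $t_0$. Finally, (\ref{eqn:gronwall}) bounds $z$ up to the ends of $I$.
\end{proof}

\subsection{Decomposition of branches}

Call a branch \emph{terminal} if it has a separated set with $\lambda_i=O(\epsilon_i)$.

\begin{prop}\label{prop:decomposition}
After passing to a subsequence and deleting finitely many points from $\gamma$, every branch is, over each remaining arc, a finite sum of terminal branches with disjoint supports.
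\end{prop}

\begin{proof}
We use induction on $\theta_0\cdot\delta$, and then on the number of active classes. To start, let $\mathcal E$ consist of the classes with $w_{\delta'}\not\equiv0$ on $\bar\gamma$, and take $\eta_i=1$. These functions have finitely many zeros, all of finite order. After subdividing at the zeros, $\mathcal E$ is separated on each arc.

Now let $\mathcal E$ be any separated set. If $\lambda_i/\epsilon_i$ has a bounded subsequence, we are done. Otherwise Proposition \ref{prop:blowup} gives a web, and Proposition \ref{prop:web} divides $\bar I$ into finitely many intervals over which it consists of disjoint curves. Consider one such interval $I_1$.

If there are several curves over $I_1$, then $L_i$ splits into corresponding pieces over an exhaustion of $I_1$. Their classes are active, so they have $\gamma$ as a flowline, and the pieces are branches. For each of them $\theta_0\cdot\delta$ has dropped by at least $c$, and the first induction applies.

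If there is just one curve, its weight is $\delta$. As $P^\infty(\delta)=0$, it is a line $z=z_*$. We claim that $w^\infty_{\delta'}(\cdot,z_*)\not\equiv0$ for some active $\delta'$. If not, (\ref{eqn:gronwall}) shows that the web is this line over all of $I$. Then $z_*=0$, since $\bar u_i$ comes from the support over $I_0$. All three terms in (\ref{eqn:lambda}) are then $o(\lambda_i)$, which is absurd.

Add all such $\delta'$ to $\mathcal E$, with $\eta_i=\lambda_i$, and subdivide $I_1$ at the finitely many zeros of their analytic functions $w^\infty_{\delta'}(\cdot,z_*)$. On each new interval, the new reference points are $\bar u_i+\lambda_i(z_*+o(1))$. The new $\lambda_i$ and $d_i(J)$ are $o(\lambda_i)$. For the classes already in $\mathcal E$, the reference points have moved by $o(\eta_i)$, so their limits are unchanged. Thus the enlarged set is separated, and the second induction applies.
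\end{proof}

\subsection{Proof of the main theorem}

Item 1 is Theorem \ref{thm:regularity}. Apply Proposition \ref{prop:decomposition} to each short arc, and take a diagonal subsequence. Let $Z$ consist of the vertices and all the subdivision points. It suffices to treat a terminal branch. Item 4 then follows from the bound on $d_i$ in Proposition \ref{prop:excess}.

\emph{Items 2 and 3.} By Lemma \ref{lem:pointwise},
\begin{equation}\label{eqn:fixedmass}
\norm{L_i}_{G_1}\leq C(1+\epsilon^{-1}\sqrt e)\,\mu_i .
\end{equation}
By Proposition \ref{prop:excess} and Cauchy--Schwarz, the mass is locally bounded over $I$. Federer--Fleming compactness gives a limiting integral cycle $L_\infty$ over $\gamma$. Its mass over a subinterval $J\subset I_s$ is at most $C_1|J|^{1/2}s^{1/2-1/q}$. Over $I_s\setminus I_{2s}$ this is $C_1s^{1-1/q}$, which is summable over dyadic $s$. So $L_\infty$ has finite mass over $I$.

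The flat distance between two slices is at most the mass between them. Thus the slices extend to a flat continuous family $\Sigma_t$ on $\bar I$, and the boundary of $L_\infty$ is the difference of the two end cycles. The same estimate for $L_i$ shows that $L_{i,t}\to\Sigma_t$.

We may assume $\se\to0$ for a.e. $t$, and then $\M(L_{i,t})\to\omega_v\cdot\delta$. By semicontinuity of mass and flat continuity, every $\Sigma_t$ is an integral cycle calibrated by $\omega_v$. In the associative case it is a holomorphic curve with multiplicities \cite{King}. In the special Lagrangian case it is tangent to the level tori of the primitive character $\psi:T^n\to\R/\Z$ determined by $\delta$. By the constancy theorem it is a sum of such tori.

By (\ref{eqn:fixedmass}) and Cauchy--Schwarz, $\norm{L_\infty}$ is absolutely continuous with respect to $\lim\mu_i=L_\infty\lfloor(v^\flat\wedge\omega_v)$. So $L_\infty$ is a.e. transverse to the fibres. Finally, a test form $\alpha=\sum dx_a\wedge\alpha_a$ satisfies $|L_i(\alpha)|\leq C\norm\alpha_{C^0(G_1)}\mu_i(\spt\alpha)$, and $\lim\pi_*\mu_i$ has no atoms. Convergence on such forms therefore extends across $Z$.

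\emph{Item 5.} In the associative case let $\zeta=\iota_W\vol_F$, with $W$ extended independently of $u$. In the special Lagrangian case let $\zeta=\chi(t)f(\psi)\,dy_1\wedge\dots\wedge dy_n$, with $\chi$ a test function and $f$ smooth. We claim that $L_\infty(\zeta)=0$.

On an associative, $\iota_W{*\phi_\epsilon}$ vanishes \cite{HL}. So on $L_i$
\[
\iota_W\vol_F=\pm\epsilon^{-2}(1+O(\epsilon^2))\sum_{cyc}v^2\wedge v^3\wedge\iota_W\omega_{v_1}.
\]
On a special Lagrangian, $\mathrm{Re}\,\Omega_\epsilon=0$ similarly expresses $\zeta$ through terms with at least two base factors.

Terms with two factors $du$ contribute $O(\epsilon^{-1}E)=O(\epsilon)$ to $L_i(\zeta)$. The others contribute at most $C\epsilon^{-1}\int\sqrt e\,d\mu\leq C'$, so their coefficients may be frozen along $\gamma$ with error $o(1)$. Thus
\[
L_i(\zeta)=\epsilon^{-2}\int\sum_aL_{i,t}(du_a\wedge\alpha_a)\,dt+o(1),
\]
where the $\alpha_a$ are $(k-1)$-forms on $F$ depending on $t$. Each $d\alpha_a$ vanishes on $\Sigma_t$. In the associative case this is the hypothesis on $W$, since $\alpha_a$ is a combination of the $\iota_W\omega_{v'}$ with $v'\perp v$. In the special Lagrangian case $d\alpha_a$ is divisible by $d\psi$.

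For a.e. $t$ the slices converge together with their masses. Reshetnyak's continuity theorem \cite[Thm.~2.39]{AFP} gives
\[
\kappa_i(t):=\sum_a\int|d\alpha_a(\xi)|\,d\norm{L_{i,t}}\to0 .
\]
Where $\se\leq1$, the function $\kappa_i$ is bounded, and (\ref{eqn:exact}) gives
\[
|L_{i,t}(du_a\wedge\alpha_a)|=|L_{i,t}(u_a\,d\alpha_a)|\leq C'\kappa_i^{1-1/q}\epsilon\sqrt\se .
\]
Where $\se>1$, the left side is at most $C'\epsilon\,\se$. Since $\int\se\,dt\leq C'\epsilon^2$, Cauchy--Schwarz and dominated convergence prove the claim. This is (\ref{eqn:transport}).

In the special Lagrangian case, choose a constant form $\theta$ with $d\psi\wedge\theta=dy_1\wedge\dots\wedge dy_n$. Apply $\partial L_\infty=0$ to $\chi(t)f(\psi)\theta$ and use the claim. It follows that $\Sigma_t(f(\psi)\theta)$ is constant for every $f$, so $\Sigma_t$ is constant. By transversality, $L_\infty=\gamma\times\Sigma$.

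Moreover, in this case each $w_{\delta'}$ is either identically zero or nowhere zero, and the webs consist of parallel lines. So Proposition \ref{prop:decomposition} introduces no subdivision points. Covering each open edge by overlapping short arcs, we may take $Z$ to be the set of vertices. This completes the proof of Theorem \ref{mainthm}.\qed

\subsection{Open questions}

\begin{Question}
Is the $G_1$-mass of $L_i$ bounded near the fibres over $Z$?
\end{Question}

If so, the $L_i$ would subconverge on all of $X$ to an integral cycle. It would differ from $L_\infty$ by vertical chains filling $\partial L_\infty$. A proof would seem to need a version of Proposition \ref{prop:decomposition} which is uniform over all scales around a vertex.

\begin{Question}
For an arbitrary smooth positive section, are the slices of the limiting current integral?
\end{Question}

The example in Theorem \ref{thm:example} has an integral limit, so it does not decide this.

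\begin{Question}
Does Theorem \ref{mainthm} extend across the singular fibres of a Kovalev--Lefschetz fibration?
\end{Question}

There the area of the vanishing cycle tends to zero, so a mass bound no longer confines the weights to a finite set.

\end{document}
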